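\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\pr}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Regular solutions to the Schr\"odinger flow on nonsmooth domains with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
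We prove two results on the initial-Neumann boundary value problem of the Schr\"odinger flow. First, the natural compatibility conditions are necessary and sufficient for a continuous map to launch a local solution that is smooth in time. This holds on every bounded domain that supports a Sobolev inequality, in particular on every Lipschitz domain. The dimension is arbitrary, the coefficients are only bounded and measurable, and the target is any compact almost Hermitian manifold. The solution is unique among weak solutions satisfying the energy inequality. Second, the hypothesis on the domain cannot be omitted: the statement fails for $\p_tu=u\times\De u$ on a bounded simply connected planar domain.
\end{abstract}
\maketitle

\section{Introduction}
This paper studies the problem
\begin{equation}\label{S}
\begin{cases}
\p_tu=J(u)\,\p_i(a^{ij}\p_ju),&(x,t)\in\Om\times(0,T),\\
\nu_ia^{ij}\p_ju=0,&(x,t)\in\p\Om\times(0,T),\\
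u(\cdot,0)=u_0:\Om\to N.
\end{cases}
\end{equation}
Here $\Om\subset\R^m$ is a bounded domain, the matrix $a(x)$ is symmetric, measurable, bounded and uniformly positive definite, and $(N,J)$ is a compact almost Hermitian manifold without boundary. For $N=\Sp$ and $a=I$ this is the Landau--Lifshitz equation $\p_tu=u\times\De u$. Magnetic samples have edges and corners, and in a composite the exchange coefficient $a$ jumps. We ask how much regularity of $\Om$ and $a$ the local theory needs.

\subsection{Definitions and Background}
Embed $N$ isometrically in $\R^K$. Let $\Pi$ be the nearest point projection onto $N$, cut off away from $N$. For $y\in N$, $P(y)=d\Pi(y)$ is the orthogonal projection onto $T_yN$. We extend $J_yP(y)$ to a smooth skew-symmetric matrix function $J$ on $\R^K$, so that $J^2=-P$ on $N$.

Write $H^1=W^{1,2}(\Om)$, let $H^{-1}$ be its dual, and put $\A=H^1\cap L^\infty$. The same symbols denote spaces of vector valued functions. From now on $\n$ is $a^{1/2}$ times the Euclidean gradient, and
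\[\pr{\dv F,\vp}=-\int_\Om F\cdot\n\vp\quad(\vp\in H^1),\qquad \De=\dv\n .\]
Thus the boundary condition is part of the definition of $\De$. A \emph{weak solution} is a map $u\in L^\infty(0,T;H^1(\Om,N))\cap C([0,T];L^2)$ with
\[\frac{d}{dt}\int_\Om u\cdot\vp=B(u;\vp):=\int_\Om\n u\cdot\n(J(u)\vp)\qquad\text{for all }\vp\in\A .\]
It satisfies the \emph{energy inequality} if $\norm{\n u(t)}_{L^2}\le\norm{\n u(0)}_{L^2}$ for all $t$. The equation determines the time derivatives at $t=0$: we have $V_0=u_0$ and
\begin{equation}\label{V}
\int_\Om V_{j+1}\cdot\vp=\frac{d^j}{dt^j}\Big|_{t=0}B\Big(\sum_{i\le j}\frac{t^i}{i!}V_i;\vp\Big),\qquad\vp\in\A .
\end{equation}
The compatibility conditions ask that these functionals be represented by functions $V_{j+1}$ of suitable regularity. For smooth $\Om$, $a$ and $u_0$ they amount to the vanishing of the conormal derivatives of the $V_j$.

Without boundary, local regular solutions were constructed by Sulem, Sulem and Bardos \cite{SSB} for $\Sp$, by Ding and Wang \cite{DW} for K\"ahler targets, and by Chihara \cite{Ch} for almost Hermitian targets. For the Neumann problem with Gilbert damping, see Carbou and Fabrie \cite{CF} and Carbou and Jizzini \cite{CJ}.

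The closest earlier work is that of Chen and Wang. It concerns smooth domains with $m\le3$, $a=I$ and $N=\Sp$. They obtained $H^3$ solutions in \cite{CW1}. In \cite{CW2}, our starting point, they obtained $H^5$ solutions under the natural compatibility conditions. There they also obtained $H^{2l+1}$ and smooth solutions, under stronger conditions if $m\ge2$. In \cite{CW3} they reduced these conditions to the natural ones and posed the problem for K\"ahler targets. The case $m\ge4$ is listed as open in \cite{CW2,CWW}.

These proofs use elliptic regularity up to the boundary and an $L^\infty$ bound for $\n u$. Both fail, already for the linearized equation, on a polygon with a re-entrant corner. We know of no earlier construction of regular solutions of \eqref{S} on general Lipschitz domains or for measurable $a$.

\subsection{Main results on local regular solutions}
Our only assumption on $\Om$ is
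\begin{equation}\label{Sob}
H^1\subset L^q(\Om)\quad\text{for some }q=\frac{2d}{d-2},\quad 2<d<\infty .
\end{equation}
Lipschitz domains, and more generally John domains such as the von Koch snowflake, satisfy it with $d=\max\{m,3\}$ \cite{Bo}. Domains with power cusps satisfy it with a larger $d$ \cite{AF}.

\begin{thm}\label{thm1}
Assume \eqref{Sob} and let $u_0\in H^1(\Om,N)\cap C(\bar\Om)$. Then \eqref{S} has a solution
\[u\in C^\infty([0,T];H^1\cap L^\infty)\]
for some $T>0$ if and only if $V_j\in H^1\cap L^\infty$ for all $j$. In that case, for $T$ small enough:
\begin{itemize}
\item[(1)] $u$ is the only weak solution with initial value $u_0$ that satisfies the energy inequality;
\item[(2)] $u$ is $C^\infty$ in $(x,t)$ near every point of $\bar\Om$ near which $a$ and $\p\Om$ are smooth.
\end{itemize}
If $\Om$ is Lipschitz, then also $u\in C(\bar\Om\times[0,T])$, and such initial maps are dense in $H^1(\Om,N)\cap C(\bar\Om)$.
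\end{thm}

For the version of finite order, fix an integer $k$ with
\begin{equation}\label{k}
2k+1>\frac d2+2 .
\end{equation}
Note that $k\ge2$. For $l\ge k$, Definition \ref{adm} describes the \emph{$l$-admissible} maps. If $d<6$, as for Lipschitz domains of dimension at most five, we may take $k=2$. A map $u_0\in H^1(\Om,N)\cap C(\bar\Om)$ is then $l$-admissible exactly when
\[V_1,\dots,V_{l-1}\in H^1\cap L^\infty\quad\text{and}\quad V_l\in H^1 .\]

\begin{thm}\label{thm2}
Assume \eqref{Sob} and let $u_0\in C(\bar\Om)$ be $l$-admissible, $l\ge k$. There are $T>0$, independent of $l$, and a weak solution $u$ of \eqref{S} with constant energy such that
\[u\in W^{l,\infty}(0,T;H^1),\qquad\p_tu\in L^\infty(\Om\times(0,T)).\]
Every weak solution $v$ satisfying the energy inequality obeys
\begin{equation}\label{stab}
\norm{v(t)-u(t)}_{H^1}\le C\norm{v(0)-u_0}_{H^1},\qquad0\le t\le T,
\end{equation}
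with $C$ independent of $v$.
\end{thm}

The smooth case contains the local theorems of \cite{CW2} and the main theorem of \cite{CW3}, without their restrictions on $m$ and $N$.

\begin{cor}\label{cor}
Let $\Om$ be smooth, $a\in C^\infty(\bar\Om)$, $l\ge k\ge2$ and $2k+1>m/2+2$. Let $u_0\in H^{2l+1}(\Om,N)$, compute the $V_j$ classically from the equation, and suppose that the conormal derivatives of $V_0,\dots,V_{l-1}$ vanish on $\p\Om$. Then Theorem \ref{thm2} applies, $T$ depends on $u_0$ only through $\norm{u_0}_{H^{2k+1}}$, and
\[\p_t^ju\in L^\infty(0,T;H^{2l+1-2j}(\Om)),\qquad 0\le j\le l .\]
\end{cor}

We now describe the proof. As in \cite{CJ,CW2}, we differentiate only in time. The highest derivative is estimated by an energy and the others by elliptic equations, as in the method of Dafermos and Hrusa \cite{DH} for hyperbolic problems. Three further ingredients make this work in the rough setting.
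\begin{itemize}
\item[(1)] We bound the potential $(\la-\De)^{-1}|\n u|^2$ in place of $|\n u|$. Differences of bounded potentials form an algebra $X$ of multipliers of $H^1$. The spaces between $X$ and $H^1$ replace the Sobolev scale.
\item[(2)] We write the equation as $b(\xi)\p_t\xi+F(\xi)=0$, with $b$ skew-symmetric and $F'$ symmetric. Derivatives of $J$ then produce only terms of order zero, so no K\"ahler condition is needed.
\item[(3)] We approximate by an ordinary differential equation in $X$. A small forcing term prescribes the time derivatives of its solution at $t=0$, so no additional compatibility conditions arise.
\end{itemize}

\subsection{A domain on which regular solutions fail to exist}
It is natural to ask whether Theorem \ref{thm1} holds on every bounded domain. It does not, even for the classical equation.

\begin{thm}\label{thm3}
Let $a=I$ and $N=\Sp$. There are a bounded simply connected domain $\Om\subset\R^2$ and a map $u_0\in C(\bar\Om,\Sp)$, with $V_j\in W^{1,\infty}(\Om)$ for all $j\ge0$, such that for no $T>0$ does \eqref{S} have a weak solution with $\p_tu\in L^\infty(\Om\times(0,T))$.
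\end{thm}

\begin{rem}
We do not claim that \eqref{Sob} is necessary for each individual domain, or that \eqref{k} is the lowest possible regularity. Our results are local in time and do not extend the one-dimensional global theorem of \cite{CW2}.
\end{rem}

Section \ref{s2} introduces the function spaces, and Section \ref{s3} treats the compatibility conditions. Theorem \ref{thm2} is proved in Section \ref{s4}, Theorem \ref{thm1} and Corollary \ref{cor} in Section \ref{s5}, and Theorem \ref{thm3} in Section \ref{s6}.

\section{Preliminary}\label{s2}
We assume \eqref{Sob} until the end of Section \ref{s5}.

\subsection{Bounded potentials}
For $\la\ge1$ give $H^1$ the inner product $(f,g)_\la=\int\n f\cdot\n g+\la fg$, and let $G=G_\la=(\la-\De)^{-1}:H^{-1}\to H^1$. This operator preserves positivity, and $G1=1/\la$. For $V,\mu\in H^{-1}$ write $|V|\le\mu$ if $|\pr{V,\vp}|\le\pr{\mu,|\vp|}$ for all $\vp$ in the dense subspace $\A$. Define
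\[\norm V_Y=\inf\{\norm{G\mu}_{L^\infty}:|V|\le\mu\},\qquad\norm f_X=\norm{(\la-\De)f}_Y ,\]
and let $Y\subset H^{-1}$ and $X\subset H^1$ be the spaces on which these norms are finite. They do not depend on $\la$, because $G_1=G_\la+(\la-1)G_1G_\la$. Clearly $\norm{\la g}_Y\le\norm g_{L^\infty}$. Part (2) of the next lemma is a known form bound, see \cite{SV}.

\begin{lem}\label{alg}
\begin{itemize}
\item[(1)] $X$ and $Y$ are Banach spaces, $\norm f_{L^\infty}\le\norm f_X$, and closed balls of $X$ are weakly compact in $H^1$.
\item[(2)] If $0\le\mu\in Y$ and $\vp\in\A$, then $\pr{\mu,\vp^2}\le\norm{G\mu}_{L^\infty}\norm\vp_{H^1}^2$.
\item[(3)] If $f\in X$, then $|\n f|^2\in Y$ and $\norm{G|\n f|^2}_{L^\infty}\le\norm f_X^2$.
\item[(4)] Multiplication is bounded, uniformly in $\la$, as a map
\[X\times Z\to Z\quad(Z=X,\ H^1,\ Y,\ H^{-1})\qquad\text{and}\qquad H^1\times Y\to H^{-1}.\]
For smooth $\Phi$, the map $f\mapsto\Phi(f)$ is smooth on $X$, and its derivatives are bounded on bounded sets.
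\end{itemize}
\end{lem}
\begin{proof}
(1) If $|V|\le\mu$, then $|GV|\le G\mu$ and
\[\norm V_{H^{-1}}^2\le\norm\mu_{H^{-1}}^2=\pr{\mu,G\mu}\le\norm{G\mu}_{L^\infty}\pr{\mu,1}\le\la|\Om|\norm{G\mu}_{L^\infty}^2 .\]
The relations $\pm V\le\mu$ and $G\mu\le c$ pass to weak limits. This gives the weak compactness, and completeness follows.

(2) Put $g=G\mu+\eta$ with $\eta>0$. Then
\[\pr{\mu,\vp^2/g}\le(g,\vp^2/g)_\la=\norm\vp_{H^1}^2-\int|\n\vp-\vp\n g/g|^2 .\]
Use $\vp^2\le\norm g_{L^\infty}\vp^2/g$ and let $\eta\to0$.

(3) Let $|(\la-\De)f|\le\mu$ and $0\le\vp\in\A$. Then
\[\int|\n f|^2\vp+\tfrac12(f^2,\vp)_\la\le(f,f\vp)_\la\le\norm f_{L^\infty}\pr{\mu,\vp}.\]
Hence $|\n f|^2\in H^{-1}$ and $G|\n f|^2+\frac12f^2\le\norm f_{L^\infty}G\mu$.

(4) By (2) and (3), $\norm{\vp\n f}_{L^2}\le\norm f_X\norm\vp_{H^1}$. This settles $Z=H^1$, and $Z=H^{-1}$ by duality. Let $|V|\le\mu$ and $f,\vp\in\A$. Then $|\pr{V,f\vp}|\le\pr{\mu,|f\vp|}$. The right side is at most $\norm f_{L^\infty}\pr{\mu,|\vp|}$, which settles $Z=Y$. By (2) and Cauchy--Schwarz it is also at most $\norm{G\mu}_{L^\infty}\norm f_{H^1}\norm\vp_{H^1}$, which settles $H^1\times Y$. Finally, the identity
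\[\De\Phi(f)=\Phi'(f)\De f+\Phi''(f)(\n f,\n f)\]
and (3) bound $\norm{\Phi(f)}_X$ in terms of $\Phi$ and $\norm f_X$. The choice $\Phi(f,g)=fg$ gives $Z=X$, and Taylor's formula gives the smoothness.
\end{proof}

\begin{lem}\label{stamp}
For $r>d/2$ we have $L^r\subset Y$. The inclusions $H^1\subset L^2$ and $X\subset Y$ are compact. If $F$ is a bounded vector field, then $\norm{G_\la\dv F}_{L^\infty}\to0$ as $\la\to\infty$.
\end{lem}
\begin{proof}
Suppose that $\norm{(v-h)_+}_{H^1}\le c|\{v>h\}|^\gamma$ for all $h\ge0$, where $\gamma>1/q$. Then \eqref{Sob} and Stampacchia's iteration \cite[Ch.~II, Lemma B.1]{KS} give $v\le h+Cc|\{v>h\}|^{\gamma-1/q}$ for all $h\ge0$. Testing the equation with $(v-h)_+$ verifies the hypothesis for $v=\pm Gg$, with $\gamma=1-1/r-1/q$ and $c=C\norm g_{L^r}$. It also verifies it for $v=\pm G_\la\dv F$, with $\gamma=1/2$ and $c=\norm F_{L^\infty}$. In the second case $\norm v_{L^2}\le\la^{-1/2}\norm F_{L^2}$, so $|\{v>h\}|\to0$ for every $h>0$.

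The first compactness statement follows from \eqref{Sob} and the interior Rellich theorem. Consequently bounded subsets of $\A$ are precompact in $L^r$ for every $r<\infty$, which gives the second.
\end{proof}

The next lemma is a form of the Caccioppoli inequality for systems with quadratic growth, cf.\ \cite{HW}.

\begin{lem}\label{cacc}
Let $f\in\A$ and $\De f\in L^1$, with $|\De f|\le c|\n f|^2+g$ and $0\le g\in Y\cap L^1$.
\begin{itemize}
\item[(1)] If $4c\norm f_{L^\infty}\le1$, then $f\in X$.
\item[(2)] Let $\eta$ be the $L^\infty$ distance from $f$ to $C(\bar\Om)$. If $g\in L^\infty$ and $4c\eta<1$, then $f\in X$ and $\limsup_{\la\to\infty}\norm{G_\la|\n f|^2}_{L^\infty}\le\eta^2$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\bar f$ be smooth on $\R^m$, put $e=f-\bar f$, and suppose that $4c\norm e_{L^\infty}\le1$. For $0\le\vp\in\A$,
\[\int\vp|\n f|^2=-\int\vp\,e\cdot\De f+\int\vp\,\n f\cdot\n\bar f+\pr{\tfrac12\De|e|^2+\dv(e\cdot\n\bar f),\vp}.\]
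Absorbing half of the left side, we obtain
\[|\n f|^2\le2\norm e_{L^\infty}g+2|\n\bar f|^2+\De|e|^2+2\dv(e\cdot\n\bar f).\]
Apply $G_\la$, and use Lemma \ref{stamp} and $G_\la\De|e|^2=\la G_\la|e|^2-|e|^2\le\norm e^2_{L^\infty}$. For (1) take $\bar f=0$. For (2) let $\norm e_{L^\infty}$ approach $\eta$.
\end{proof}

\subsection{Intermediate spaces}
For integers $j\le k$ put $\si_j=(j-1)_+/(k-1)$ and, by real interpolation,
\[X_j=X\quad(j\le1),\qquad X_j=(X,H^1)_{\si_j,1}\quad(1<j<k),\qquad X_k=H^1 .\]
Define $Y_j$ in the same way from $Y$ and $H^{-1}$. Both scales increase with $j$. The map $\De:X_j\to Y_j$ is bounded and $G:Y_j\to X_j$ is an isomorphism. The space $X$ is dense in $X_j$. By Lemma \ref{alg}(1), the $K$-functional, and hence the norm of $X_j$, is weakly lower semicontinuous on $H^1$.

For $f\in X$ we have
\begin{equation}\label{atoms}
\norm f_{X_j}\simeq\inf\Big\{\sum_\nu\norm{f_\nu}_X^{1-\si_j}\norm{f_\nu}_{H^1}^{\si_j}:\ f=\sum_\nu f_\nu\text{ a finite sum},\ f_\nu\in X\Big\},
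\end{equation}
and likewise for $Y_j$. Indeed, for $0<\si_j<1$ the $J$-method \cite[Theorem 3.3.1]{BL} gives $f=\sum_{\nu\ge0}f_\nu$ with $\norm{f_\nu}_X\le2^{\nu\si_j}c_\nu$, $\norm{f_\nu}_{H^1}\le2^{\nu(\si_j-1)}c_\nu$ and $\sum c_\nu\le C\norm f_{X_j}$. A distant tail of this series, taken as one piece, contributes arbitrarily little.

\begin{lem}\label{scale}
\begin{itemize}
\item[(1)] If $i,j\ge1$ and $i+j-1\le k$, multiplication extends to bounded maps $X_i\times X_j\to X_{i+j-1}$ and $X_i\times Y_j\to Y_{i+j-1}$.
\item[(2)] $X_j\subset L^p$ if $1/p=\si_j/q$, and $L^p\subset Y_j$ if $1/p<2/d+\si_j/q$.
\item[(3)] $X_{j+1}\subset Y_j$ for all $j\le k-1$.
\end{itemize}
\end{lem}
\begin{proof}
(1) For nonzero $f\in X$ and $V\in Y$ put $r=\norm f_{H^1}/\norm f_X$ and $s=\norm V_{H^{-1}}/\norm V_Y$. Lemma \ref{alg}(4) gives $\norm{fV}_Y\le C\norm f_X\norm V_Y$ and $\norm{fV}_{H^{-1}}\le C\min\{r,s\}\norm f_X\norm V_Y$. Therefore
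\[\norm{fV}_{Y_{i+j-1}}\le Cr^{\si_i}s^{\si_j}\norm f_X\norm V_Y .\]
Now use \eqref{atoms} and density. The other product is treated in the same way.

(2) The first inclusion follows from H\"older's inequality and \eqref{atoms}. For the second, interpolate between $L^r\subset Y$, with $r$ close to $d/2$, and $L^{q'}\subset H^{-1}$, where $1/q'=2/d+1/q$. The strict inequality allows us to pass from Lorentz to Lebesgue spaces.

(3) This follows from (2), because \eqref{k} is equivalent to $\frac1{(k-1)q}<\frac2d$.
\end{proof}

\section{Compatibility conditions}\label{s3}
\subsection{Admissible initial data}
Write $l=k+n$ with $n\ge0$. Let $\zeta=\sum_{j\le l}t^jV_j/j!$ with $V_j\in X_{j-n}$. By Lemma \ref{scale}, for smooth $\Phi$ and $j\le l$, the $j$-th formal Taylor coefficient of $\Phi(\zeta)$ lies in $X_{j-n}$, and that of $\Phi(\zeta)\De\zeta$ lies in $Y_{j-n}$. So the following form of \eqref{V} makes sense.

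\begin{defn}\label{adm}
A map $u_0\in H^1(\Om,N)$ is $l$-admissible if there are $V_j\in X_{j-n}$, $0\le j\le l$, with $V_0=u_0$ and $\p_t\zeta=J(\zeta)\De\zeta$ modulo $t^l$.
\end{defn}

Such a $\zeta$ is formally $N$-valued. Indeed, $(I-d\Pi(y))J(y)$ vanishes on $N$, so near $N$ it is a linear function of $y-\Pi(y)$ with smooth coefficients. Hence $\zeta-\Pi(\zeta)$ formally solves a homogeneous linear equation with zero initial value, and it vanishes modulo $t^{l+1}$. Applying $\De$ to $\zeta=\Pi(\zeta)$ and using $P=-J^2$, we get
\begin{equation}\label{ell}
\De\zeta=-J(\zeta)\p_t\zeta+d^2\Pi(\zeta)(\n\zeta,\n\zeta)\quad\text{modulo }t^l .
\end{equation}
The same computation applies when $V_0,\dots,V_{l-1}\in\A$ and $V_l\in H^1$ satisfy \eqref{V}. Identity \eqref{ell} holds exactly for weak solutions with bounded time derivative.

\begin{lem}\label{data}
Let $u_0\in H^1(\Om,N)\cap C(\bar\Om)$ and $V_1\in L^\infty$. Then $\De u_0\in L^1$ and
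\begin{equation}\label{kappa}
\kappa_\la:=\norm{G_\la(|\n u_0|^2+|\De u_0|)}_{L^\infty}\to0\quad\text{as }\la\to\infty .
\end{equation}
If moreover $V_1,\dots,V_{l-1}\in\A$ and $V_l\in H^1\cap L^r$ with $r>d/2$, then $V_0,\dots,V_{l-1}\in X$.
\end{lem}
\begin{proof}
The constant term of \eqref{ell} and Lemma \ref{cacc}(2) give \eqref{kappa} and $V_0\in X$. For $1\le j\le l-1$, the $j$-th coefficient of \eqref{ell} gives, for every $c>0$,
\[|\De V_j|\le c|\n V_j|^2+C_c\Big(1+|V_{j+1}|+\sum_{i<j}|\n V_i|^2\Big).\]
Apply Lemma \ref{cacc}(1) inductively.
\end{proof}

Thus the data of Theorem \ref{thm1} are $l$-admissible for every $l\ge k$. If $d<6$, then $q>d/2$, and we obtain the description given before Theorem \ref{thm2}.

\subsection{The equation in a chart}
Let $u_0\in H^1(\Om,N)$ be any map with $\De u_0\in L^1$ that satisfies \eqref{kappa}. Then $u_0$ and $P_0=P(u_0)$ belong to $X$. For each of our spaces $Z$ put $Z^\top=\{\xi\in Z:P_0\xi=\xi\}$. For small $\xi\in X^\top$ define
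\[U(\xi)=\Pi(u_0+\xi),\quad D(\xi)=d\Pi(u_0+\xi)P_0,\quad b(\xi)=-D^*J(U)D,\quad F(\xi)=-D^*\De U .\]
Pointwise, $D$ is an isomorphism from $T_{u_0}N$ to $T_UN$. Hence $b$ is skew-symmetric and invertible on $T_{u_0}N$. Moreover the expressions
\begin{equation}\label{chart}
\p_tU-J(U)\De U\qquad\text{and}\qquad b(\xi)\p_t\xi+F(\xi)=-D^*\big(J(U)\p_tU+\De U\big)
\end{equation}
are obtained from one another by multiplication with smooth matrix functions of $(u_0,\xi)$.

Since $F$ is the differential of $\frac12\int|\n U(\xi)|^2$, the operator $A(\xi)=F'(\xi)$ is symmetric. By Lemma \ref{scale}(1),
\begin{equation}\label{multi}
\norm{F^{(p)}(\xi)(r_1,\dots,r_p)}_{Y_j}+\norm{b^{(p-1)}(\xi)(r_1,\dots,r_{p-1})r_p}_{X_j}\le C\prod_{\nu=1}^p\norm{r_\nu}_{X_{j_\nu}}
\end{equation}
whenever $j\le k$ and $\sum_\nu(j_\nu-1)_+\le(j-1)_+$.

\begin{lem}\label{L}
There is $\kappa_*>0$, depending only on $N$, with the following property. If $\kappa_\la\le\kappa_*$, then $L=\la+A(0)$ is an isomorphism $X_j^\top\to Y_j^\top$ for all $j\le k$. There is also $\rho>0$ such that, for $\norm\xi_X\le\rho$ and $r\in X_j^\top$,
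\begin{equation}\label{coer}
\norm{L^{-1}(A(\xi)-A(0))r}_{X_j}\le\tfrac12\norm r_{X_j},\qquad\pr{(\la+A(\xi))r,r}\ge\tfrac14\norm r_{H^1}^2 .
\end{equation}
\end{lem}
\begin{proof}
For $r\in X$ the product rule gives $LP_0r=P_0(\la-\De)r+Er$, where
\[Er=e_1\cdot\n r+e_0r,\qquad|e_1|^2+|e_0|\le C_N(|\n u_0|^2+|\De u_0|).\]
By Lemma \ref{alg}(2) and (3), $E$ has norm at most $C_N\kappa_\la^{1/2}$ from $X$ to $Y$ and from $H^1$ to $H^{-1}$, provided $\kappa_\la\le1$. So for small $\kappa_*$ we have $\pr{Lr,r}\ge\frac12\norm r_{H^1}^2$ on $X_k^\top$, and $L:X_k^\top\to Y_k^\top$ is invertible. Also $LP_0G=I+EG$ is invertible on $Y^\top$, so $L:X^\top\to Y^\top$ is onto, hence invertible. Interpolate the operator $L^{-1}P_0$ to treat the other $j$. Finally, \eqref{coer} follows from \eqref{multi} with $p=2$.
\end{proof}

We fix such $\la$ and $\rho$. For a curve $\xi(t)$ put $w_j=\p_t^j\xi$, and let $C_j(w_0,\dots,w_{j+1})$ be the $j$-th time derivative of $b(\xi)\p_t\xi+F(\xi)$. For $j\ge1$,
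\begin{equation}\label{Cj}
C_j=b(w_0)w_{j+1}+A(w_0)w_j+R_j+S_j .
\end{equation}
Here $R_j$ is a sum of terms $F^{(p)}(w_0)(w_{j_1},\dots,w_{j_p})$ with $\sum j_\nu=j$. Likewise $S_j$ is a sum of terms $b^{(p-1)}(w_0)(w_{j_1},\dots,w_{j_{p-1}})w_{j_p}$ with $\sum j_\nu=j+1$. In both, $p\ge2$ and all $j_\nu\ge1$.

The inverse of $U$ is a smooth pointwise function of $(u_0,U)$. If $u_0$ is $l$-admissible, we apply it to $\zeta$ and obtain
\begin{equation}\label{W}
W_0=0,\quad W_j\in X_{j-n}^\top\quad(j\le l),\qquad C_j(W_0,\dots,W_{j+1})=0\quad(j\le l-1).
\end{equation}

\subsection{Density of compatible data}
For measurable $a$ it is not obvious that any nonconstant compatible map exists.

\begin{prop}\label{dense}
If $\Om$ is Lipschitz, the maps with $V_j\in\A$ for all $j$ are dense in $H^1(\Om,N)\cap C(\bar\Om)$.
\end{prop}
\begin{proof}
\emph{Step 1: Smaller spaces.} On a Lipschitz domain $GL^\infty\subset C(\bar\Om)$, by the De Giorgi--Nash theorem up to the boundary \cite{Ni}. Let $Y_\circ$ be the closure of $L^\infty$ in $Y$, and let $X_\circ=GY_\circ\subset C(\bar\Om)$.

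For $f\in GL^\infty$ put $g_h=(|\n f|^2-h)_+$ and write
\[G_1g_h=G_sg_h+(s-1)G_1G_sg_h .\]
By Lemma \ref{cacc}(2), the first term is small in $L^\infty$ for large $s$, uniformly in $h$. For fixed $s$, $G_sg_h$ is bounded and tends to zero in $L^1$ as $h\to\infty$. So the second term tends to zero in $L^\infty$ by Lemma \ref{stamp}. Thus $|\n f|^2\in Y_\circ$.

By polarization and density, $\n f\cdot\n g\in Y_\circ$ for all $f,g\in X_\circ$. Hence smooth functions act on $X_\circ$. The inclusion $X_\circ\subset Y_\circ$ is compact. It has dense range, since $sG_sg\to g$ in $L^r$ for bounded $g$ and $r<\infty$.

Let $v\in H^1(\Om,N)\cap C(\bar\Om)$. Then $sG_sv\to v$ in $H^1$ and uniformly. The uniform convergence holds for smooth functions by Lemma \ref{stamp}, and in general because $sG_s$ is a contraction of $L^\infty$. It therefore suffices to approximate $u_0=\Pi(sG_sv)\in X_\circ$. This map satisfies \eqref{kappa}, and we use its chart. The proof of Lemma \ref{L} shows that $\la+A(w_0):X_\circ^\top\to Y_\circ^\top$ is invertible for $w_0\in X_\circ^\top$ with $\norm{w_0}_X<\rho$.

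\emph{Step 2: Adding one condition.} Let $j\ge0$, and let $w=(w_0,\dots,w_j)\in(X_\circ^\top)^{j+1}$ satisfy $\norm{w_0}_X<\rho$ and $C_0=\dots=C_{j-1}=0$. Near $w$ consider the smooth map
\[\Psi=(C_0,\dots,C_{j-1},C_j|_{w_{j+1}=0})\]
with values in $(Y_\circ^\top)^{j+1}$. Up to a compact operator, $\Psi'(w)$ is triangular with diagonal entries $\la+A(w_0)$. So it is Fredholm, and the sum of its range and $\{0\}^j\times X_\circ^\top$ is closed.

This sum is also dense. To approximate a given vector, take $r_0=0$ and choose $r_1,\dots,r_j$ in turn, using the term $b(w_0)r_{i+1}$ in the $i$-th component of $\Psi'(w)r$. Then correct the last component by an element of $X_\circ^\top$.

Hence, for some finite dimensional $Z\subset X_\circ^\top$, the map $(w',z)\mapsto\Psi(w')-(0,\dots,0,z)$, $z\in Z$, has surjective derivative at $(w,0)$. By Graves' theorem \cite{Gr} it maps neighbourhoods of $(w,0)$ onto neighbourhoods of $\Psi(w)$. These contain points of $\{0\}^j\times X_\circ^\top$. So there are $w'$ arbitrarily close to $w$ with $\Psi(w')=(0,\dots,0,g)$ and $g\in X_\circ^\top$. Setting $w'_{j+1}=-b(w_0')^{-1}g$, we get $C_0=\dots=C_j=0$.

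\emph{Step 3: Conclusion.} Start from $j=0$ and $w_0=0$. Repeat Step 2 with corrections smaller than $2^{-j-1}\eta$, where $\eta<\rho$. In the limit all $C_j$ vanish and $\norm{w_0}_X\le\eta$. By \eqref{chart}, $U(\sum t^jw_j/j!)$ is a formal solution with coefficients in $X_\circ$. Its initial value tends to $u_0$ as $\eta\to0$.
\end{proof}

\section{Regular local solution}\label{s4}
Let $u_0$ be as in Theorem \ref{thm2}, and let $W_j$ be as in \eqref{W}.

\subsection{The approximate equation}
The forcing term comes from a version of the trace method of interpolation theory.

\begin{lem}\label{lift}
Given $f_0,\dots,f_{l-1}\in Y^\top$, there is $f\in C^\infty([0,1];Y^\top)$ with $\p_t^jf(0)=f_j$ for $j<l$ and
\[[f]_n:=\sum_{i\le k+n}\sup_t\norm{\p_t^if}_{Y_{i-n}}+\int_0^1\norm{\p_t^{k+n+1}f}_{H^{-1}}dt\le C\sum_{j<l}\norm{f_j}_{Y_{j-n}} .\]
\end{lem}
\begin{proof}
We may assume that only one $f_j$ is nonzero. If $j\le n+1$, take $f=t^jf_j/j!$. Otherwise use \eqref{atoms} and the projection $P_0$ to write $f_j$ as a finite sum of nonzero pieces $g\in Y^\top$ with
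\[\sum_g\theta_g^{\,j-n-1}\norm g_Y\le C\norm{f_j}_{Y_{j-n}},\qquad\theta_g^{\,k-1}:=\norm g_{H^{-1}}/\norm g_Y\le C .\]
Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and put $f=\sum_g\chi(t/\theta_g)t^jg/j!$. The $i$-th derivative of a summand is $O(\theta_g^{\,j-i})g$ and is supported in $t\le\theta_g$. Since $\norm g_{Y_{i-n}}\le C\theta_g^{\,i-n-1}\norm g_Y$ for $i\le l$, the summand contributes at most $C\theta_g^{\,j-n-1}\norm g_Y$ to $[f]_n$.
\end{proof}

By density, choose $W_j^\ep\in X^\top$ such that $W_0^\ep=0$, $W_j^\ep\to W_j$ in $X_{j-n}$ and $\ep\norm{W_j^\ep}_X\to0$ as $\ep\to0$. For $j<l$, the elements
\[f_j^\ep=\ep LW^\ep_{j+1}+C_j(W_0^\ep,\dots,W^\ep_{j+1})\in Y^\top\]
tend to zero in $Y_{j-n}$. Lemma \ref{lift} gives $f^\ep$ with these initial derivatives and $[f^\ep]_n\to0$. It follows that $[f^\ep]_{n'}\to0$ for $0\le n'\le n$. Consider
\begin{equation}\label{app}
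(\ep L+b(\xi))\p_t\xi+F(\xi)=f^\ep,\qquad\xi(0)=0 .
\end{equation}

The operator $\ep L+b(\xi):X^\top\to Y^\top$ is a compact perturbation of an isomorphism. It is injective because $L$ is coercive and $b$ is skew-symmetric. So it is invertible, and \eqref{app} is a smooth ordinary differential equation in the ball $\norm\xi_X<\rho$ of $X^\top$.

Let $\xi=\xi^\ep$ be its maximal solution and $w_j=\p_t^j\xi$. For $j\ge1$,
\begin{equation}\label{appj}
\ep Lw_{j+1}+bw_{j+1}+Aw_j+R_j+S_j=\p_t^jf^\ep ,
\end{equation}
where $b=b(\xi)$ and $A=A(\xi)$. The choice of $f_j^\ep$ gives, inductively, $w_j(0)=W_j^\ep$ for $j\le l$.

\subsection{Uniform estimates}
Put
\[M_n(t)=\max_{1\le j\le k+n}\ \sup_{s\le t}\norm{w_j(s)}_{X_{j-n}} .\]

\begin{prop}\label{unif}
There is $T>0$, depending only on $\Om,a,N,k,\la$ and $\norm{V_j}_{X_j}$ for $j\le k$, such that for small $\ep$ the solution $\xi^\ep$ exists on $[0,T]$ and $M_n(T)$ is bounded independently of $\ep$.
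\end{prop}
\begin{proof}
We keep the family $\xi^\ep$ fixed and bound $M_0,M_1,\dots$ in turn. In this proof $n$ denotes the current index and $l=k+n$. If $n\ge1$, constants may depend on the bound already found for $M_{n-1}$. Put
\[\Lambda=(1+M_0)^{k+1}\quad\text{if }n=0,\qquad\Lambda=1+M_n\quad\text{if }n\ge1 .\]

\emph{Step 1: Products.} Let $p\ge2$, $j_\nu\ge1$ and $\sum j_\nu\le i+1\le l+1$. We claim that
\begin{equation}\label{prod}
\norm{F^{(p)}(\xi)(w_{j_1},\dots,w_{j_p})}_{Y_{i-n}}+\norm{b^{(p-1)}(\xi)(w_{j_1},\dots,w_{j_{p-1}})w_{j_p}}_{X_{i-n}}\le C\Lambda .
\end{equation}
For $n=0$ this is \eqref{multi}, since $\sum(j_\nu-1)\le i-1$.

For $n\ge1$, label the indices so that $j_1\ge j_2\ge\cdots$. Measure $w_{j_1}$ in $X_{j_1-n}$ and the other factors in $X_{j_\nu-n+1}$. The latter norms are bounded by $M_{n-1}$, because $j_2\le(l+1)/2\le l-1$. To apply \eqref{multi} we need
\[(j_1-n-1)_++\sum_{\nu\ge2}(j_\nu-n)_+\le(i-n-1)_+ .\]
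If $j_2\le n$, this follows from $j_1\le i$. Otherwise the left side is at most $i-2n\le i-n-1$.

\emph{Step 2: The highest derivative.} Put $z=w_l$, $g=\p_t^lf^\ep-R_l$ and
\[\mathcal E=\tfrac12\pr{(\la+A)z,z}-\pr{g,z}.\]
Pair \eqref{appj}, for $j=l$, with $\p_tz$. Since $A$ is symmetric and $b$ is skew-symmetric,
\[\mathcal E'+\ep\pr{L\p_tz,\p_tz}=\tfrac12\pr{(\p_tA)z,z}-\pr{\p_tg,z}+\int(\la z-S_l)\cdot\p_tz .\]
By \eqref{prod},
\[\norm{(\p_tA)z}_{H^{-1}}+\norm{R_l}_{H^{-1}}+\norm{\p_tR_l}_{H^{-1}}+\norm{S_l}_{H^1}\le C\Lambda .\]
The entries of $b^{-1}$ are bounded in $X$. So \eqref{appj} also gives $\norm{\p_tz}_{H^{-1}}\le C(\ep\norm{\p_tz}_{H^1}+\Lambda)$. The last integral is therefore at most $\frac\ep4\norm{\p_tz}_{H^1}^2+C\Lambda^2$, and
\[\mathcal E'\le C\Lambda^2+\norm{\p_t^{l+1}f^\ep}_{H^{-1}}\norm z_{H^1}.\]
Moreover $\norm{g(t)}_{H^{-1}}\le C+C\int_0^t\Lambda$. Integrating, and using \eqref{coer} and $[f^\ep]_n\le1$, we get for $t\le1$
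\begin{equation}\label{top}
\sup_{s\le t}\norm{w_l(s)}_{H^1}^2\le C+C\int_0^t\Lambda^2 .
\end{equation}

\emph{Step 3: The lower derivatives.} For $1\le j<l$, rewrite \eqref{appj} as
\[\ep\p_tw_j+w_j=L^{-1}\big[(A(0)-A)w_j-bw_{j+1}+\p_t^jf^\ep+h_j\big],\qquad h_j=\la w_j-R_j-S_j .\]
Use \eqref{prod} with $i=j$ for $\p_tR_j$ and with $i=j+1$ for $\p_tS_j$. Since $X_{j+1-n}\subset Y_{j-n}$, this gives $\norm{\p_th_j}_{Y_{j-n}}\le C\Lambda$.

In any Banach space, a solution of $\ep w'+w=y$ satisfies $\sup\norm w\le\norm{w(0)}+\sup\norm y$. Absorbing the first term in the bracket by \eqref{coer}, we find
\[\sup_{s\le t}\norm{w_j(s)}_{X_{j-n}}\le C+C\sup_{s\le t}\norm{w_{j+1}(s)}_{X_{j+1-n}}+C\int_0^t\Lambda .\]

\emph{Step 4: Conclusion.} Descending from \eqref{top}, we obtain
\[M_n(t)^2\le C+C\int_0^t\Lambda^2 .\]
For $n=0$ this bounds $M_0$ up to a time $T$ with the stated dependence, as long as $\xi$ exists. Decrease $T$ so that $\norm{\xi(t)}_X\le tM_0(t)\le\rho/2$. Then $\xi$ is Lipschitz in $X$ and stays inside the ball, so it exists on $[0,T]$. For $n\ge1$ the inequality is linear in $M_n^2$, and Gronwall's lemma applies on the same interval.
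\end{proof}

\subsection{Passage to the limit}
By Lemma \ref{stamp} and the Arzel\`a--Ascoli theorem, a sequence $\xi^\ep$ converges in $C([0,T];L^2)$. By \eqref{coer}, the difference $\delta=\xi^\ep-\xi^{\ep'}$ satisfies
\[\tfrac14\norm\delta_{H^1}^2\le\pr{F(\xi^\ep)-F(\xi^{\ep'}),\delta}+\la\norm\delta_{L^2}^2 .\]
In $F(\xi^\ep)=f^\ep-\ep Lw_1-bw_1$, the first two terms tend to zero in $Y$ and the third is bounded in $L^\infty$. So $\xi^\ep$ converges in $C([0,T];H^1)$, and so does $u^\ep=U(\xi^\ep)$.

By \eqref{chart}, $\p_tu^\ep-J(u^\ep)\De u^\ep\to0$ in $Y$. Hence $u=\lim u^\ep$ is a weak solution of \eqref{S}. The chain rule and Lemma \ref{scale} bound $\p_t^ju^\ep$ in $X_{j-n}$. By lower semicontinuity,
\begin{equation}\label{reg}
u\in W^{l,\infty}(0,T;H^1),\qquad\operatorname*{ess\,sup}_{t\le T}\norm{\p_t^ju(t)}_{X_{j-n}}<\infty\quad(0\le j\le l).
\end{equation}
In particular $\p_tu$ is bounded. Also $\norm{u(t)-u_0}_X\le Ct$, with $C$ independent of $l$. The energy is constant, because $\pr{\De u,\p_tu}=-\int J(u)\p_tu\cdot\p_tu=0$.

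\subsection{Uniqueness}
It remains to prove \eqref{stab}. We use a relative energy, as was done for smooth solutions with values in $\Sp$ in \cite{MZW,DS,DIP}.

Write $\De u=\tau+\omega$, where $\tau=-J(u)\p_tu$ is tangent and $\omega=d^2\Pi(u)(\n u,\n u)$ is normal. By \eqref{reg} and Lemma \ref{scale}(3), $\tau$ is bounded in $X$ and $\p_t\tau$ is bounded in $H^1\cap Y$. Put $e=v-u$ and
\[\mathcal H=\tfrac12\norm{\n v}_{L^2}^2-\tfrac12\norm{\n u}_{L^2}^2+\int\tau\cdot e=\tfrac12\norm{\n e}_{L^2}^2-\int\omega\cdot e .\]
Since $u$ and $v$ take values in $N$, the normal part $e^\perp=e-P(u)e$ satisfies $|e^\perp|\le C_N|e|^2$. By Lemma \ref{alg},
\[\Big|\int\omega\cdot e\Big|\le C_N\int|\n u|^2|e|^2\le2C_N\big(\kappa_\la+\norm{u-u_0}_X^2\big)\norm e_{H^1}^2\le\tfrac14\norm e_{H^1}^2 ,\]
if $\kappa_*$ and $T$ were chosen small enough. So $\mathcal H+\la\norm e_{L^2}^2$ is comparable to $\norm e_{H^1}^2$.

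The time derivative of a weak solution has the form $\dv F_1+F_0$, with $F_1\in L^\infty_tL^2_x$ and $F_0\in L^\infty_tL^1_x$. Mollification in time therefore justifies testing with $e$ and $\tau$. With the energy inequality we get
\begin{align}
\frac12\frac d{dt}\norm e_{L^2}^2&=B(v;e)-B(u;e),\label{u1}\\
\mathcal H(t)-\mathcal H(0)&\le\int_0^t\Big(\int\p_t\tau\cdot e+B(v;\tau)-B(u;\tau)\Big)ds .\label{u2}
\end{align}
Define
\[\ell(r)=\int\p_t\tau\cdot r+\frac d{dh}\Big|_{h=0}B(u+hr;\tau)=\pr{\p_t\tau-\De\p_tu,r}-\int\De u\cdot(dJ(u)[r]\tau).\]
Recall that $e$ and $\tau$ are bounded. By Taylor's formula, the right side of \eqref{u1}, and the difference between $\ell(e)$ and the integrand in \eqref{u2}, are at most
\[C\int|\n e|^2+(|\n u|^2+|\n\tau|^2)|e|^2\le C\norm e_{H^1}^2 .\]

We claim that, for almost every $t$, $\ell(r)=0$ whenever $r\in\A$ is tangent along $u(t)$. Differentiating $\tau=P(u)\De u$ in time gives
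\[\ell(r)=\int(\tau+\omega)\cdot\big(dP[\p_tu]r-dJ[r]\tau\big).\]
Here $dP[\p_tu]r$ is the second fundamental form evaluated on $(\p_tu,r)$, so it is normal. Differentiating $J=PJ$ shows that the normal part of $dJ[r]\tau$ is $dP[r]\p_tu$, which is the same vector. Finally $\tau\cdot dJ[r]\tau=0$ by skew-symmetry. This proves the claim.

The functional $\ell$ is bounded in $Y$, uniformly in $t$. Lemma \ref{alg}(2) thus gives
\[|\ell(e)|=|\ell(e^\perp)|\le C\norm e_{H^1}^2 .\]
Gronwall's lemma for $\mathcal H+\la\norm e^2_{L^2}$ yields \eqref{stab}. This completes the proof of Theorem \ref{thm2}.\qed

\section{Very regular local solution}\label{s5}
The solution of Theorem \ref{thm2} satisfies
\begin{equation}\label{ellu}
\De u=-J(u)\p_tu+d^2\Pi(u)(\n u,\n u),\qquad|\De u|\le c|\n u|^2+C,
\end{equation}
where $c$ depends only on $N$.

We use the following classical fact \cite{HW}, \cite[Ch.~VI]{Gi}. Suppose that a function in $H^1\cap L^\infty$ satisfies such an inequality in a ball, that the coefficients are Lipschitz, and that $c$ times its oscillation is small. Then it lies in $W^{2,p}$ on smaller balls for every $p<\infty$, with uniform bounds. Even reflection in boundary normal coordinates gives the same conclusion at smooth boundary points. This applies to $u(t)$ if $T$ is small, since $u_0$ is continuous and $|u(t)-u_0|\le Ct$.

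\begin{proof}[The proof of Theorem \ref{thm1}]
If $u\in C^\infty([0,T];\A)$ is a solution, then $V_j=\p_t^ju(0)\in\A$.

Conversely, let all $V_j$ lie in $\A$. By Lemma \ref{data}, Theorem \ref{thm2} applies for every $l\ge k$ on one interval $[0,T]$. The resulting solutions coincide by \eqref{stab}, which also proves (1). By \eqref{reg}, every $\p_t^ju$ is bounded in $X$. Hence $u\in C^\infty([0,T];\A)$.

Where $a$ and $\p\Om$ are smooth, $u(t)$ is locally bounded in every $W^{2,p}$, $p<\infty$. Differentiating \eqref{ellu} $j$ times gives a linear system for $\p_t^ju$ with principal part $\De$ and locally bounded coefficients. By induction on $j$, its source is locally bounded and $\p_t^ju\in W^{2,p}_{loc}$ for all $p<\infty$. Linear elliptic regularity then raises the spatial regularity of all $\p_t^ju$, one derivative at a time. This proves (2).

Let $\Om$ be Lipschitz, and let $\eta$ be the $L^\infty$ distance from $u(t)$ to $C(\bar\Om)$. For small $T$ we have $4c\eta<1$. In
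\[u=G_s\big(su+J(u)\p_tu\big)-G_s\big(d^2\Pi(u)(\n u,\n u)\big)\]
the first term is continuous on $\bar\Om$. Letting $s\to\infty$ and using Lemma \ref{cacc}(2), we get $\eta\le c\eta^2$, so $\eta=0$. As $\p_tu$ is bounded, $u$ is jointly continuous. The density statement is Proposition \ref{dense}.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor}]
Take $d=\max\{m,3\}$, so that \eqref{k} holds.

\emph{Step 1: Admissibility.} The usual product estimates give $V_j\in H^{2(l-j)+1}$. For $j<l$, the boundary condition says that $\De V_j$ agrees with the classical expression. With $i=\max\{j-n,1\}$, we thus have $(\la-\De)V_j\in H^{2(k-i)-1}$. By \eqref{k},
\[\frac12-\frac{2(k-i)-1}d<\frac2d+\frac{\si_i}q .\]
Sobolev embedding and Lemma \ref{scale}(2) give $(\la-\De)V_j\in Y_i$, that is, $V_j\in X_{j-n}$. So $u_0$ is $l$-admissible. The case $l=k$, together with $\kappa_\la\le\la^{-1}\norm{|\n u_0|^2+|\De u_0|}_{L^\infty}$, gives the dependence of $T$.

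\emph{Step 2: Spatial regularity.} All bounds below are uniform in $t$. Give $\p_t^j\p_x^\alpha u$ the weight $2j+|\alpha|$, and put $1/p_s=(s-2)/(4l-2)$. We show, for $s=4,6,\dots,2l$ and finally $s=2l+1$, that all derivatives of weight at most $s$ lie in $L^{p_s}$. Since $p_{2l+1}=2$, this proves the corollary.

Derivatives of weight one are bounded, and those of weight two lie in every $L^p$, $p<\infty$. Together with the previous steps, this shows that a derivative of weight $r\in[1,s-2]$ lies in $L^{p_{r+1}}$. By H\"older's inequality, every product of such derivatives with total weight at most $s$ lies in $L^{p_s}$.

We prove $\p_t^ju\in W^{s-2j,p_s}$ by descending on $j$. For $j=\lfloor s/2\rfloor$ it follows from \eqref{reg} and Lemma \ref{scale}(2), because
\[\si_{j-n}\le\frac{j-1}{l-1},\qquad\frac1q\le\frac{l-1}{2l-1}.\]
For smaller $j$, apply $\p_t^j\p_x^\alpha$ with $|\alpha|\le s-2j-2$ to the right side of the equation in \eqref{ellu}. Apart from the products just described, we obtain only bounded multiples of $\p_x^\beta\p_t^{j+1}u$ with $|\beta|\le|\alpha|$ and of $\p_x^\beta\p_t^ju$ with $|\beta|\le|\alpha|+1$. The former lie in $L^{p_s}$ by the descending induction.

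For $\alpha=0$, start from $\p_t^ju\in H^1$. Finitely many applications of the $L^p$ theory of the Neumann problem and of Sobolev embedding give $\p_t^ju\in W^{2,p_s}$. Increasing $|\alpha|$ one unit at a time then gives $\p_t^ju\in W^{s-2j,p_s}$.
\end{proof}

\section{Non-existence without a Sobolev inequality}\label{s6}
Now $a=I$ and $N=\Sp$. In a long channel that narrows rapidly, the flow degenerates to the Cauchy--Riemann equations. We build a domain from a sequence of such channels.

Let $o=(0,0,1)$, and fix a nonzero $\theta\in C_c^\infty(-1,0)$ with $|\theta|\le1/4$. For integers $n\ge1$ and real $\beta\ge1$ put
\[\phi_n=(\sin(\theta/n),0,\cos(\theta/n)),\qquad T_n=\frac1{4n},\qquad w_\beta(y)=e^{-\beta\max\{y,0\}} .\]

\subsection{A one-dimensional obstruction}
\begin{lem}\label{1d}
For each $n$ there is $\beta=\beta_n$ for which no map $v\in L^\infty(0,T_n;H^1((-1,\beta),\Sp))$ satisfies
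\begin{equation}\label{horn}
v(0)=\phi_n,\quad|v_t|\le n,\quad(w_\beta\,v\times v_y)_y=w_\beta v_t,\quad|(v\times v_y)(t,\beta)|\le n/\beta .
\end{equation}
\end{lem}
\begin{proof}
Suppose that such maps $v^\beta$ exist for all $\beta$. They satisfy $|v^\beta-o|\le1/2$. Integrating the equation from $y=\beta$ gives $|v^\beta_y|=|v^\beta\times v^\beta_y|\le n/\beta$ on $[0,\beta]$, and $|v_y^\beta|\le2n$ on $[-1,0]$.

\emph{Step 1: The narrowing part.} The maps $Z^\beta(t,x)=v^\beta(t,\beta x)$ are uniformly Lipschitz on $[0,T_n]\times[0,1]$, and
\[Z^\beta_t=\beta^{-2}(Z^\beta\times Z^\beta_x)_x-Z^\beta\times Z^\beta_x .\]
Along a sequence $\beta\to\infty$ they converge uniformly to a Lipschitz solution of $Z_t=-Z\times Z_x$. Its stereographic coordinate $(Z_1+iZ_2)/(1+Z_3)$ is holomorphic in $t+ix$ and vanishes on the side $t=0$. By Schwarz reflection, $Z\equiv o$.

\emph{Step 2: The straight part.} On $[0,T_n]\times[-1,0]$ a subsequence of $v^\beta$ converges uniformly to a Lipschitz map $v$. By Step 1, $v(t,0)=o$. Also $v\times v_y=-\int_y^0v_t$. Extend $v$ by $o$ for $y>0$. Then $v_t$, $v_y$ and $v_{yy}$ are bounded, and $v_t=v\times v_{yy}$ for $y>-1$. The stereographic coordinate $z$ of $v$ vanishes for $y\ge0$ and satisfies
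\[|iz_t+z_{yy}|=\frac{2|z||z_y|^2}{1+|z|^2}\le C|z| .\]

\emph{Step 3: Unique continuation.} We show that $z\equiv0$ by a standard Carleman argument, cf.\ \cite{Is,EKPV}. Fix $(t_0,y_0)\in(0,T_n)\times(-1,0)$. Put $\psi=y+2-R(t-t_0)^2$, with $R$ so large that $\{\psi\ge1,\ y\le0\}$ is a compact subset of $(0,T_n)\times[-1,0]$. Choose $1<c_1<c_2<y_0+2$ and a smooth $\chi$ that equals $0$ below $c_1$ and $1$ above $c_2$. Let $f=e^{s\psi^2/2}\chi(\psi)z$.

The operator $e^{s\psi^2/2}(i\p_t+\p_y^2)e^{-s\psi^2/2}$ has symmetric and antisymmetric parts
\[\mathsf S=i\p_t+\p_y^2+s^2\psi^2,\qquad\mathsf A=-2s\psi\p_y-s-is\psi\psi_t ,\]
and
\[[\mathsf S,\mathsf A]=-4s\p_y^2+4s^3\psi^2-4is\psi_t\p_y+s(\psi\psi_t)_t .\]
Since $\psi>1$ on the support of $f$, for large $s$ we get, after mollifying $f$,
\[s^3\norm f_{L^2}^2\le\norm{(\mathsf S+\mathsf A)f}_{L^2}^2\le C\norm f_{L^2}^2+Ce^{sc_2^2}.\]
Letting $s\to\infty$ shows that $z=0$ where $\psi>c_2$, in particular at $(t_0,y_0)$. Thus $v\equiv o$, which contradicts $v(0)=\phi_n$.
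\end{proof}

\subsection{The proof of Theorem \ref{thm3}}
\emph{Step 1: The domain.} Choose a smooth injective unit speed curve $\gamma:[0,\infty)\to\R^2$ made of consecutive arcs, the $n$-th lying in $[0,3]\times[2^{-n-1},2^{-n}]$. We require the $n$-th arc to contain in its interior a piece $\gamma([y_n-2,y_n+\beta_n])$, of which $\gamma([y_n-2,y_n])$ is straight. Let
\[\Om=\{\gamma(y)+s\,r(y)\gamma'(y)^\perp:\ y>0,\ |s|<1/2\}.\]
Here $r$ is positive, locally Lipschitz, and so small that the closed tube is embedded in the upper half plane and accumulates only on the horizontal axis. We further require
\begin{equation}\label{tube}
r(y_n+y)=h_nw_{\beta_n}(y)\quad(-2\le y\le\beta_n),\qquad|\Om\cap\{y>y_n+\beta_n\}|\le\frac{h_nw_{\beta_n}(\beta_n)}{\beta_n}.
\end{equation}
This can be arranged with each $h_n$ below any prescribed positive bound: choose the $h_n$ successively, and let $r$ fall quickly after each piece. The domain $\Om$ is bounded and simply connected.

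\emph{Step 2: The initial map.} Put $u_0=\phi_n(y-y_n)$ on the $n$-th straight part and $u_0=o$ elsewhere. Since $\phi_n\to o$ uniformly, $u_0\in C(\bar\Om)$. For $j\ge1$, define $V_j$ on the straight parts by the one-dimensional equation $v_t=v\times v_{yy}$, and let $V_j=0$ elsewhere. These functions and their gradients are bounded uniformly in $n$. Integration by parts in $y$ on each rectangle verifies \eqref{V}.

\emph{Step 3: The thin limit.} We claim that, if $h_n$ is below a bound depending only on $n$ and $\gamma$, there is no weak solution on $[0,T_n]$ with $|\p_tu|\le n$. Otherwise there are such solutions on a sequence of domains satisfying \eqref{tube}, with $h=h_n\to0$. Shift $y$ so that $y_n=0$, and write $\beta=\beta_n$.

These solutions satisfy $u_3\ge1/2$ and $\De u=-u\times\p_tu-|\n u|^2u$. Test the third component with $\chi(y)^2$, where $\chi=0$ for $y\le-2$ and $\chi=1$ for $y\ge-1$. By \eqref{tube},
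\[\int\chi^2|\n u|^2\le C\int(\chi^2+|\n\chi|^2)\le Ch .\]
On the rectangle $-1<y<\beta$, $|s|<1/2$, the area element is $hw_\beta(1+O(h))\,dy\,ds$. There $u_y$ is bounded and $u_s=O(h)$ in $L^\infty_tL^2_{y,s}$. So a subsequence converges in $C([0,T_n];L^2)$ to a map $v(t,y)\in L^\infty_tH^1_y$ with values in $\Sp$. It satisfies $v(0)=\phi_n$ and $|v_t|\le n$.

Let $\vp(y)$ be Lipschitz, zero for $y\le-1$ and constant for $y\ge\beta$. Then $\n u\cdot\n\vp=(u_y+O(h)|\n u|)\vp'$. Divide the identity $\int\p_tu\cdot\vp=-\int(u\times\n u)\cdot\n\vp$ by $h$, and pass to the limit weakly in $t$. Using \eqref{tube} for the part $y>\beta$, we get, for almost every $t$,
\[\Big|\int_{-1}^\beta w_\beta\big(v_t\cdot\vp+(v\times v_y)\cdot\vp'\big)dy\Big|\le\frac n\beta\,w_\beta(\beta)|\vp(\beta)| .\]
Hence $v$ satisfies \eqref{horn}, contrary to Lemma \ref{1d}. This proves the claim.

Choose all $h_n$ accordingly. A weak solution on some interval $[0,T]$ with bounded time derivative would satisfy $|\p_tu|\le n$ on $[0,T_n]$ for large $n$, which is impossible.\qed

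\end{document}
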